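\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}

\newcommand{\X}{\mathsf{X}}\newcommand{\F}{\mathsf{F}}\newcommand{\G}{\mathsf{G}}
\newcommand{\Y}{\mathsf{Y}}\newcommand{\Z}{\mathsf{Z}}
\newcommand{\On}{\mathsf{O}}\newcommand{\Hi}{\mathsf{H}}
\newcommand{\U}{\mathbin{\mathsf{U}}}\newcommand{\R}{\mathbin{\mathsf{R}}}
\newcommand{\Si}{\mathbin{\mathsf{S}}}\newcommand{\T}{\mathbin{\mathsf{T}}}
\newcommand{\cI}{\mathcal{I}}\newcommand{\cN}{\mathcal{N}}\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}\newcommand{\cM}{\mathcal{M}}\newcommand{\cL}{\mathcal{L}}
\newcommand{\cBF}{\mathcal{BF}}\newcommand{\MC}{\mathrm{MC}}
\newcommand{\Left}{\mathrm{Left}}\newcommand{\Right}{\mathrm{Right}}
\newcommand{\bPS}{\textbf{PS}}\newcommand{\bNP}{\textbf{NP}}

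\title{The Complexity of Model-Checking for LTL:\\
The Good, the Bad, and No Ugly Fragments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bauland, Mundhenk, Schneider, Schnoor, Schnoor and Vollmer divided most
fragments of Linear Temporal Logic into those with a tractable and those with
an NP-hard model-checking problem. Several fragments based on exclusive or
remained unclassified, and many others were left between NP and PSPACE. We
determine the complexity of every fragment. For each finite set of Boolean
connectives and each subset of eleven standard future and past operators,
existential model checking is solvable in logarithmic space, NL-complete,
NP-complete or PSPACE-complete, and we say which. A classification of universal
model checking follows. In particular, ``eventually'' with exclusive or is
NP-complete, and it becomes PSPACE-complete when ``next'' is added. The
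operator ``until'' is PSPACE-complete without any Boolean connective.
\end{abstract}

\section{Introduction}

Linear Temporal Logic (LTL), introduced into program verification by
Pnueli~\cite{pnu}, describes the executions of a system. Its model-checking
problem asks whether some execution of a finite system satisfies a given
formula. Sistla and Clarke~\cite{sc} proved that this problem is
PSPACE-complete, and NP-complete for certain sets of temporal operators.
Markey~\cite{mar} extended their analysis to many fragments with past operators
and restricted negation.

Bauland et al.~\cite{bms} restricted the Boolean connectives as well, in the
tradition of Lewis~\cite{lew}. They considered all sets of connectives together
with all subsets of $\{\X,\F,\G,\U,\Si\}$. They found ``good'' fragments, which
lie in NL, and ``bad'' ones, which are NP-hard. Two questions remained. First,
for six sets of temporal operators combined with exclusive or, the ``ugly''
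fragments, tractability was undecided. Second, many bad fragments had no
matching upper and lower bounds. The full classification is also noted as open
in~\cite{bmm}.

This paper answers both questions. Table~\ref{tab:five} gives the result for
the five operators of~\cite{bms}.\footnote{Our comparisons with \cite{bms}, and
our references to its numbered statements, use the arXiv version.} Its columns
are the seven classes of connectives defined in Section~\ref{sec:prelim}.

\begin{table}[ht]
\centering
\begin{tabular}{l|ccccccc}
 & $\cI$ & $\cN$ & $\cE$ & $\cV$ & $\cM$ & $\cL$ & $\cBF$\\ \hline
$\X$            & NL & NL & NL & NL & NP & NL & NP\\
$\G$            & NL & NL & NL & NL & NP & \bNP & NP\\
$\F$ or $\F,\G$ & NL & NL & NP & NL & NP & \bNP & NP\\
$\F,\X$         & NL & NL & NP & NL & NP & \bPS & PS\\
$\G,\X$         & NL & NL & NL & \bPS & PS & \bPS & PS\\
$\F,\G,\X$      & NL & NL & NP$^*$ & \bPS & PS & \bPS & PS\\ \hline
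$\Si$           & L & L & L & L & L & L & L\\
$\Si,\X$        & NP & NP & NP & NP & NP & NP & NP\\
$\Si,\F$        & NL & \bPS & \bPS & NL & PS & \bPS & PS\\
$\Si,\F,\X$     & NP$^*$ & \bPS & \bPS & NP$^*$ & PS & \bPS & PS\\
any set with $\Si,\G$ & \bPS & \bPS & \bPS & \bPS & PS & \bPS & PS\\
any set with $\U$     & \bPS & \bPS & \bPS & \bPS & PS & \bPS & PS
\end{tabular}
\caption{L means solvable in logarithmic space. All other entries denote
completeness, and PS stands for PSPACE. Bold entries have a lower bound that is
missing or weaker in \cite{bms}. Starred entries need a new NP upper bound.}
\label{tab:five}
\end{table}

We prove more, by admitting release ($\R$), the strong and weak previous
operators ($\Y,\Z$), once ($\On$), historically ($\Hi$) and trigger ($\T$).
The resulting set of eleven operators is closed under duality, so the
classification also settles the universal problem, in which every execution
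must satisfy the formula.

Write $\MC(\Omega,B)$ for the existential problem with temporal operators from
$\Omega$ and connectives from $B$. A row $(\Omega',C')$ of
Table~\ref{tab:rows} \emph{covers} $(\Omega,B)$ if $\Omega\subseteq\Omega'$ and
$B\subseteq C'$.

\begin{table}[ht]
\centering
\begin{tabular}{lll@{\qquad\qquad}lll}
A1 & $\X,\F,\G,\Y,\Z,\On,\Hi$ & $\cN$ & B1 & $\X,\Y,\Z,\On,\Hi,\Si,\T$ & $\cBF$\\
A2 & $\X,\F,\Y,\Z,\On$        & $\cV$ & B2 & $\F,\G,\On,\Hi$ & $\cBF$\\
A3 & $\F,\Y,\Z,\On,\Hi,\Si$   & $\cV$ & B3 & $\X,\F,\Y,\Z,\On$ & $\cM$\\
A4 & $\F,\G,\On,\Hi$          & $\cV$ & B4 & $\X,\F,\Y,\Z,\On,\Hi,\Si$ & $\cV$\\
A5 & $\X,\G,\Y,\Z,\Hi$        & $\cE$ & B5 & $\X,\F,\G,\R,\Y,\Z,\On,\Hi,\T$ & $\cE$\\
A6 & $\G,\Y,\Z,\On,\Hi,\T$    & $\cE$\\
A7 & $\X,\Y,\Z$               & $\cL$
\end{tabular}
\caption{The rows that determine the classification.}
\label{tab:rows}
\end{table}

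\begin{theorem}\label{thm:main}
Let $\Omega\subseteq\{\X,\F,\G,\U,\R,\Y,\Z,\On,\Hi,\Si,\T\}$, and let $B$ be a
finite set of Boolean functions. The first applicable case gives the complexity
of $\MC(\Omega,B)$.
\begin{enumerate}
\item If $\Omega$ contains only past operators, it is in L.
\item If one of A1--A7 covers $(\Omega,B)$, it is NL-complete.
\item If one of B1--B5 covers $(\Omega,B)$, it is NP-complete.
\item Otherwise it is PSPACE-complete.
\end{enumerate}
\end{theorem}

The ugly fragments are hard because $\F$ and $\oplus$ can express the
conjunction of eventualities whose witnesses occupy different positions. The
until operator alone can maintain polynomially many registers and test them
one at a time. The main new upper bound is row B5, where each occurrence of a
variable is needed only on one interval and its periodic repetitions.

Several entries were known. For the operators of \cite{bms}, all tractable
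cases are proved there. For the usual connectives, the columns $\cM$ and $\cBF$
are largely due to \cite{sc,mar}; see also \cite{evw} for row B2. We include
proofs of these cases, as they come at little extra cost.

Section~\ref{sec:prelim} fixes notation. Sections~\ref{sec:lower}
and~\ref{sec:upper} give lower and upper bounds for the bad fragments, and
Section~\ref{sec:good} treats the good ones. Section~\ref{sec:class} shows that
these results exhaust all cases, and Section~\ref{sec:concl} concludes.

\section{Preliminaries}\label{sec:prelim}

A \emph{valuation} assigns to each variable a set of \emph{positions} in
$\mathbb N=\{0,1,\dots\}$. Connectives are evaluated position by position. At
position $t$:
\begin{itemize}
\item $\X\beta$ holds iff $\beta$ holds at $t+1$;
\item $\Y\beta$ holds iff $t>0$ and $\beta$ holds at $t-1$;
\item $\alpha\U\beta$ holds iff $\beta$ holds at some $k\ge t$ and $\alpha$
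holds at all $i$ with $t\le i<k$;
\item $\alpha\Si\beta$ holds iff $\beta$ holds at some $k\le t$ and $\alpha$
holds at all $i$ with $k<i\le t$.
\end{itemize}
The remaining operators have the following meaning:
\begin{gather*}
\alpha\R\beta\equiv\neg(\neg\alpha\U\neg\beta),\qquad
\alpha\T\beta\equiv\neg(\neg\alpha\Si\neg\beta),\qquad
\Z\beta\equiv\neg\Y\neg\beta,\\
\F\beta\equiv1\U\beta,\qquad \G\beta\equiv0\R\beta,\qquad
\On\beta\equiv1\Si\beta,\qquad \Hi\beta\equiv0\T\beta .
\end{gather*}
The \emph{future} operators are $\X,\F,\G,\U,\R$, and the other six are the
\emph{past} operators. All eleven are monotone in their arguments. The dual
pairs are $\F/\G$, $\mathsf U/\mathsf R$, $\Y/\Z$, $\On/\Hi$ and
$\mathsf S/\mathsf T$, and $\X$ is self-dual. Intervals $[i,j]$ consist of
positions, and we allow $j=\infty$.

A \emph{Kripke structure} $K$ is a finite directed graph in which every state
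has a successor and is labelled with a set of variables. Paths are infinite,
and each path induces a valuation. An instance of $\MC(\Omega,B)$ consists of a
formula $\varphi$ over $\Omega$ and $B$, a structure $K$ and an initial state.
The question is whether $\varphi$ holds at position $0$ of some path. Paths
always begin at the initial state, formulae are written as trees, and all
reductions are logspace many-one reductions.

A \emph{clone} is a set of Boolean functions that contains the projections and
is closed under composition. By Post~\cite{post}, exactly seven clones contain
both constants. Together with the constants, they are generated as follows:
\[
\cI:\emptyset,\quad \cN:\{\neg\},\quad \cE:\{\wedge\},\quad \cV:\{\vee\},\quad
\cM:\{\wedge,\vee\},\quad \cL:\{\oplus\},\quad \cBF:\{\wedge,\neg\}.
\]
Thus $\cM$ consists of the monotone functions and $\cL$ of the affine ones.
Throughout, $C$ is the clone generated by $B\cup\{0,1\}$. Constants cost
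nothing, since they can be replaced by variables that hold in all states or in
none \cite[Lemma~2.2]{bms}. The next lemma is standard; compare
\cite[Lemma~2.4]{bms}.

\begin{lemma}\label{lem:base}
Each of $\wedge,\vee,\neg$ that belongs to $C$ is expressed by a formula over
$B\cup\{0,1\}$ in which each argument occurs once. The same holds for $\oplus$
if $C=\cL$.
\end{lemma}

\begin{proof}
A non-monotone function gives $\neg$ when all but one argument are fixed
suitably. A monotone function outside $\cV$ has a minimal true input with at
least two ones. Fixing all arguments but two of these gives $\wedge$. Dually, a
monotone function outside $\cE$ gives $\vee$.

If $C=\cBF$, choose a non-affine function in $B$ and a minimal monomial of
degree at least two in its polynomial over $\mathrm{GF}(2)$. Keep two variables
of the monomial, set its other variables to $1$, and set the rest to $0$. The
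result is a conjunction up to negations, so we obtain $\wedge$ and $\vee$. If
$C=\cL$, some function in $B$ depends on two arguments, and fixing the others
gives $\oplus$ or its negation.
\end{proof}

We name a fragment by its operators and connectives, as in $(\G,\X;\vee)$. By
Lemma~\ref{lem:base}, its lower bounds transfer to every $B$ that provides
these connectives in the sense of the lemma. Conversely, if $B$ lies in $\cN$,
$\cE$, $\cV$ or $\cL$, formulae can be rewritten in logarithmic space over the
generator above and the constants: each connective is constant, or combines
some of its arguments using each of them once. We use this for upper bounds.

\section{The bad fragments: lower bounds}\label{sec:lower}

\subsection*{NP-hardness}

We adapt the structures used in \cite{sc,bms}. Consider a 3CNF formula with
variables $x_0,\dots,x_{r-1}$ and clauses $C_1,\dots,C_m$. By repeating
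clauses, assume that $m$ is a power of two. Put $\ell=rm$.

Our Kripke structure has one initial state, at position $0$. For each $k<r$, a
path spends positions $km+1,\dots,km+m$ in one of two chains of $m$ states,
thereby choosing a value for $x_k$. A common chain occupies positions
$\ell+1,\dots,\ell+m$, and a sink follows. The variable $b_j$ holds at position
$km+j$ iff the chosen value of $x_k$ satisfies $C_j$. It holds nowhere else.
Call a path \emph{satisfying} if each of $b_1,\dots,b_m$ occurs on it. Such a
path exists iff the 3CNF formula is satisfiable.

\begin{theorem}\label{thm:xor}
The fragments $(\F;\oplus)$ and $(\X,\On;\oplus)$ are NP-hard.
\end{theorem}

\begin{proof}
Define
\[
\alpha\sqcap\beta\;=\;\alpha\oplus\beta\oplus\F(\alpha\oplus\beta).
\]
Suppose that the truth sets $P,Q$ of $\alpha,\beta$ are finite initial segments
of $\mathbb N$, and that they are different or both empty. Then
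$\alpha\sqcap\beta$ has truth set $P\cap Q$. This is clear if both are empty.
If, say, $P\subsetneq Q$, then $\alpha\oplus\beta$ holds exactly on
$Q\setminus P$, which contains $\max Q$. So $\F(\alpha\oplus\beta)$ holds
exactly on $Q$, and the three summands add up to $P$.

Let $\theta_{\{j\}}=\F b_j$. For a range $J$ of clause indices with halves
$J',J''$, let $\theta_J=\theta_{J'}\sqcap\theta_{J''}$. We show by induction
that $\theta_J$ agrees with $\bigwedge_{j\in J}\F b_j$ everywhere on every
path. The truth set of such a conjunction is empty, or is an initial segment
ending at an occurrence of some $b_j$ with $j\in J$. Different variables $b_j$
never hold at the same position. Hence the truth sets for $J'$ and $J''$ are
different or both empty, and the first paragraph applies.

Thus $\theta_{\{1,\dots,m\}}$ holds at $0$ exactly on satisfying paths. The
recursion has depth $\log_2m$ and uses each half twice. The formula therefore
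has $O(m^2)$ nodes and is computable in logarithmic space.

For the second fragment, replace $\F$ by $\On$. The truth sets become final
segments that are empty or begin at an occurrence of some $b_j$. The same
argument applies, and we prefix the formula with $\X^\ell$.
\end{proof}

\begin{theorem}\label{thm:nphard}
The following fragments are NP-hard:
\begin{gather*}
(\F;\wedge),\quad(\X,\On;\wedge),\quad(\X;\wedge,\vee),\quad
(\G;\wedge,\vee),\quad(\X,\Hi;\vee),\\
(\R;\emptyset),\quad(\X,\T;\emptyset),\quad(\F,\T;\emptyset),\quad
(\X,\Si;\emptyset).
\end{gather*}
\end{theorem}

\begin{proof}
Let $b$ hold at position $0$ and wherever some $b_j$ holds. For a literal
$\lambda$, let $y_\lambda$ fail exactly on the chain that makes $\lambda$
false. For the first five fragments, the satisfying paths are defined by
\[
\bigwedge_j\F b_j,\quad
\X^\ell\bigwedge_j\On b_j,\quad
\bigwedge_j\bigvee_{k<r}\X^{km+j}b_j,\quad
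\bigwedge_j\bigvee_{\lambda\in C_j}\G y_\lambda,\quad
\X^m\Hi\bigvee_{k<r}\X^{km}b .
\]
For the others, let $g_{i,j}$ be a variable that holds exactly on $[i,j]$,
where $j\le\ell+m$.

The formula $\rho_j=b_j\R g_{0,\ell}$ agrees with $\F b_j$. On finite initial
segments, $\R$ acts as intersection. Hence
$\rho_1\R(\rho_2\R(\cdots\R\rho_m))$ defines the satisfying paths.

On $[0,\ell]$, the formula $\pi_j=b_j\T g_{1,\ell}$ agrees with $\On b_j$. On
final segments of $[0,\ell]$ that omit $0$, the operator $\T$ acts as
intersection. So $\pi=\pi_1\T(\pi_2\T(\cdots\T\pi_m))$ holds at $\ell$ exactly
on satisfying paths. Use $\X^\ell\pi$ and $\F(\pi\T g_{\ell,\ell})$.

Finally, put $\beta_j=g_{0,\ell+j}\Si b_j$. If $b_j$ occurs, then $\beta_j$
holds from its first occurrence up to $\ell+j$ and nowhere else. Otherwise
$\beta_j$ never holds. Let $\xi_m=\beta_m$ and $\xi_j=\xi_{j+1}\Si\beta_j$ for
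$j<m$. By downward induction, $\xi_j$ holds on $[\ell+j,\ell+m]$ if
$b_j,\dots,b_m$ all occur, and fails at $\ell+m$ otherwise. Use
$\X^{\ell+m}\xi_1$.
\end{proof}

The fragments $(\F;\wedge)$, $(\X;\wedge,\vee)$, $(\G;\wedge,\vee)$ and
$(\X,\Si;\emptyset)$ already appear in \cite{sc,mar,bms}.

\subsection*{PSPACE-hardness}

As in \cite{sc}, we compare consecutive configurations of a Turing machine. We
move so much of the work into the Kripke structure that a single implication
remains to be checked.

\begin{lemma}\label{lem:delay}
Let $A\in\mathrm{PSPACE}$. From a word $x$ one can compute in logarithmic space
a number $N\ge1$, in unary, and a Kripke structure with variables $u,v,e,f$
that has the following properties. On every path, $f$ holds exactly at the
positions below $N$, and $v$ fails there. Call a position $t$ a \emph{fault} if
$u$ holds at $t$ and $v$ fails at $t+N$.
\begin{enumerate}
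\item If $x\in A$, there is a path on which $e$ occurs and on which, for every
$t$, the value of $u$ at $t$ equals the value of $v$ at $t+N$.
\item If $x\notin A$, every path has a fault $t$ such that $e$ fails on
$[0,t+N]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a deterministic one-tape machine for $A$ that always halts and uses $m$
cells, with $m$ polynomial in $|x|$. Let its tape alphabet be $\{1,\dots,g\}$,
and put $N=mg$. A \emph{round} consists of $m$ groups of $g$ consecutive
positions. A variable \emph{displays} the tape $\gamma_1\cdots\gamma_m$ in a
round if, within group $i$, it holds exactly at the $\gamma_i$-th position.

In the first round $f$ holds, $v$ fails, and $u$ displays the initial tape. The
structure keeps the machine's control state and head position in its own
state. After each round it proceeds according to the control state.
\begin{itemize}
\item If the state is not halting, the next round guesses a tape, letter by
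letter, and displays it on $v$. It displays on $u$ the tape obtained by one
step of the machine, and updates the control state and head position. A move
off the tape counts as rejection.
\item If the state is accepting, one more round displays a guessed tape on $v$,
with $u$ false. A sink labelled only $e$ follows.
\item If the state is rejecting, a sink labelled only $u$ follows.
\end{itemize}
A state records the offset in the round, the current letter, and the old and
new control state and head position. So the structure is computable in
logarithmic space.

For (1), always guess the true tape. For (2), note that on a path without
faults each guessed tape equals the tape displayed on $u$ in the preceding
round. Such a path would follow the computation into the rejecting sink, which
produces faults. So every path has a fault $t$. Since $u$ is false in the last
round before the $e$-sink and in that sink, the sink is not reached by position
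$t+N$.
\end{proof}

Below, $\bar u$ and $\bar v$ are new variables that hold exactly where $u$ and
$v$, respectively, fail.

\begin{theorem}\label{thm:shift}
For each $D\in\{\X,\Y,\Z\}$, the fragments $(\G,D;\vee)$, $(\G,D;\oplus)$ and
$(\F,\Hi,D;\wedge,\vee)$ are PSPACE-hard.
\end{theorem}

\begin{proof}
Use Lemma~\ref{lem:delay}. Put $\chi=\bar u\vee\X^Nv$ if $D=\X$, and
$\chi=v\vee f\vee D^N\bar u$ otherwise. The first formula fails exactly at the
faults $t$, and the second exactly at the corresponding positions $t+N$. So
each of $\G\chi$ and $\F(e\wedge\Hi\chi)$ holds on some path iff $x\in A$. The
formulae $\G(\bar u\oplus\X^Nv)$ and $\G(\bar v\oplus\Y^Nu)$ hold on the path
from part (1) and on no path with a fault. Finally, $\oplus$ and $1$ give
negation, so $\Z$ can express $\Y$.
\end{proof}

Bauland et al.\ nest until operators to combine eventualities without
connectives, which gives NP-hardness \cite[Section~3]{bms}. We nest them to
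combine tests of registers that are overwritten again and again.

\begin{theorem}\label{thm:until}
The following fragments are PSPACE-hard:
\[
(\U;\emptyset),\quad(\G,\Si;\emptyset),\quad(\F,\Si,\T;\emptyset),\quad
(\F,\Si;\wedge),\quad(\R;\vee),\quad(\G,\T;\vee),\quad(\F,\T;\vee).
\]
\end{theorem}

\begin{proof}
Add a counter modulo $N$ to the structure of Lemma~\ref{lem:delay}, and replace
every state by a chain of four states. Position $t$ of an old path becomes
\emph{block} $t$ of the new path, with \emph{phase} $t\bmod N$. All four
positions inherit $e$ and $f$. We call them \emph{store}, \emph{clear},
\emph{test} and \emph{open}, in this order. Introduce the following variables,
for $0\le j<N$.
\begin{itemize}
\item $a_j$ fails exactly at the clear positions of phase $j$.
\item $b_j$ holds exactly at the store positions of those blocks $t$ of phase
$j$ for which $v$ held at $t$.
\item $d_j$ holds exactly at the open positions of phase $j$.
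\item $z$ fails exactly at the test positions of those blocks $t$ for which $u$
held at $t$.
\end{itemize}
Define
\[
\alpha_j=a_j\U b_j,\qquad \delta_j=\alpha_j\U d_j,\qquad
\Phi=\delta_0\U(\delta_1\U(\cdots\U(\delta_{N-1}\U z))).
\]

\begin{claim}
$\Phi$ is equivalent to $z\vee\delta_0\vee\dots\vee\delta_{N-1}$ on every path,
and it fails exactly at the test positions of the blocks $t$ that are faults.
\end{claim}

To prove this, put $\Phi_N=z$ and $\Phi_j=\delta_j\U\Phi_{j+1}$. All $\Phi_j$
hold wherever $z$ does. If $z$ fails at a position, it holds at the next one.
At such a position $\Phi_j$ therefore agrees with $\delta_j\vee\Phi_{j+1}$.
This gives the equivalence.

Now consider the test position of block $t$. Note that $\alpha_j$ fails at
every clear position of phase $j$. If $j$ is not the phase of $t$, such a
position comes before the next occurrence of $d_j$, so $\delta_j$ fails. If $j$
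is the phase of $t$, then $d_j$ holds at the next position but not at the
present one, so $\delta_j$ agrees with $\alpha_j$. The next failure of $a_j$ is
in block $t+N$. Up to that point, $b_j$ can hold only at the store position of
block $t+N$. Hence $\alpha_j$ holds iff $v$ held at $t+N$. The claim follows.

By Lemma~\ref{lem:delay}, $\Phi\U e$ holds on some path iff $x\in A$. This
settles $(\U;\emptyset)$.

For the past operators, reverse the order within each block to open, test,
clear, store. Define $a_j$ and $d_j$ as before. Let $b_j$ hold at the store
positions of those blocks of phase $j$ for which $u$ failed. Let $z$ fail at
the test positions of those blocks for which both $v$ and $f$ failed. Obtain
$\Phi^-$ from $\Phi$ by replacing $\U$ with $\Si$. In blocks below $N$, the
variable $z$ always holds. From block $N$ on, every phase has occurred before,
so the proof of the claim applies with time reversed. Thus $\Phi^-$ fails
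exactly at the test positions of the blocks $t+N$ for which $t$ is a fault.
Consequently, each of
\[
\G\Phi^-,\qquad \F\bigl((\Phi^-\Si f)\T e\bigr),\qquad
\F\bigl(e\wedge(\Phi^-\Si f)\bigr)
\]
holds on some path iff $x\in A$. Here we use that
$\F(\gamma\T e)$ agrees with $\F(e\wedge\gamma)$ at position $0$, because $e$
fails at $0$.

For the last three fragments, write $\Phi$ and $\Phi^-$ as disjunctions, as in
the claim. Within each $\delta_j$, replace $\alpha\U\beta$ by
$\beta\R(\alpha\vee\beta)$, or $\alpha\Si\beta$ by $\beta\T(\alpha\vee\beta)$.
Call the results $\Psi$ and $\Psi^-$. They have $O(N)$ nodes. The replacements
are equivalent to $(\alpha\U\beta)\vee\G\alpha$ and
$(\alpha\Si\beta)\vee\Hi\alpha$. Both $a_j$ and $\alpha_j$ fail at all clear
positions of phase $j$. So the replacement changes nothing in the future
version. In the past version it can change $\delta_j$ only in blocks below $N$,
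where $z$ holds. Hence $\Psi$ and $\Psi^-$ agree with $\Phi$ and $\Phi^-$, and
we can use $0\R\Psi$, $\G\Psi^-$ and $\F((0\T\Psi^-)\T e)$.
\end{proof}

\section{The bad fragments: upper bounds}\label{sec:upper}

Fix an instance whose formula $\varphi$ has $n$ nodes. We treat constants as
variables. After renaming variables and copying labels, each variable occurs
only once in $\varphi$.

A \emph{witness} is a path together with a valuation $\sigma$ under which
$\varphi$ holds at $0$. We require that $\sigma$ be the valuation induced by
the path, with one relaxation: if all connectives are monotone, $\sigma$ may
assign to each variable a subset of its induced set. In either case the path
satisfies $\varphi$. The \emph{type} of a position is the set of subformulae
true there under $\sigma$. A set or sequence is \emph{$(s,c)$-periodic} if it
agrees at $t$ and $t+c$ for all $t\ge s$. A witness is $(s,c)$-periodic if its
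sequences of states and types are.

We recall the standard tableau \cite{lpz,vw}. Its vertices are the pairs
$(w,\tau)$ of a state and a set of subformulae that respects the truth tables
of the connectives. The variables in $\tau$ are those of $\varphi$ that label
$w$, or a subset of them in the relaxed version. Edges follow $K$ and respect
the one-step laws of the temporal operators, such as
$\alpha\U\beta\equiv\beta\vee(\alpha\wedge\X(\alpha\U\beta))$. Initial vertices
have the initial state, contain $\varphi$, and give past operators their
meaning at position $0$. A path is \emph{fair} if, for each subformula
$\alpha\U\beta$, it infinitely often contains $\beta$ or omits $\alpha\U\beta$,
with the corresponding conditions for $\F,\G,\R$.

The fair paths from initial vertices are exactly the sequences of states and
types of witnesses. This follows by induction on subformulae, for any choice of
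connectives. If such a path visits $g$ different vertices, these vertices also
carry a fair lasso whose stem and loop have length at most $(n+1)g$. Guessing a
lasso, either vertex by vertex or all at once, gives the next lemma.

\begin{lemma}\label{lem:tableau}
Every problem $\MC(\Omega,B)$ is in PSPACE, and every positive instance has a
periodic witness with the induced valuation. If every positive instance has a
witness with polynomially many types, then the problem is in NP, and every
positive instance has an $(s,c)$-periodic witness with $s$ and $c$ polynomially
bounded.
\end{lemma}

A \emph{change} of a set is a position $t$ such that exactly one of $t,t+1$
belongs to it. The changes of a valuation are those of its sets. The next lemma
combines two known ideas: generalised stuttering~\cite{ks}, and the eventual
periodicity of past formulae~\cite{lms}.

\begin{lemma}\label{lem:types}
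If all sets of a valuation $\sigma$ are $(s,c)$-periodic and $\sigma$ has at
most $k$ changes below $s+c$, then $\sigma$ has $O((k+1)n^2)$ types.
\end{lemma}

\begin{proof}
Consider an operator other than $\X,\Y,\Z$. Its value at $t$ is obtained from
its value at $t+1$, or at $t-1$ for a past operator, by a monotone map
$\{0,1\}\to\{0,1\}$ that depends only on its arguments at $t$. (For past
operators the value at $-1$ is a constant.) All such maps are idempotent. So
the truth set can change only where an argument changes. The same is true of
connectives. The operators $\X,\Y,\Z$ shift changes by one, and may create a
change at $0$. Thus the type changes only within distance $n$ of $0$ or of a
change of $\sigma$.

Connectives and future operators preserve $(s,c)$-periodicity. A past operator
turns $(s,c)$-periodic arguments into an $(s+c,c)$-periodic set. This is clear
for $\Y,\Z$. For the others it holds because the composition of the above maps
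over one period is again monotone, hence idempotent. So every type occurs below
$s+(n+1)c$. Only the changes of $\sigma$ below $s+(2n+1)c$ matter, and there
are at most $(2n+1)k$ of these.
\end{proof}

The following rules are immediate from the semantics.

\begin{lemma}\label{lem:rules}
Let $[i,j]$ be a nonempty interval. Each formula on the left holds throughout
$[i,j]$ iff the condition on its right is met.
\begin{center}
\begin{tabular}{ll}
$\alpha\wedge\beta$ & $\alpha$ and $\beta$ hold on $[i,j]$\\
$\X\beta$ & $\beta$ holds on $[i+1,j+1]$\\
$\Y\beta$ & $i\ge1$ and $\beta$ holds on $[i-1,j-1]$\\
$\Z\beta$ & $\beta$ holds on $[\max(i-1,0),j-1]$, which may be empty\\
$\G\beta$ & $\beta$ holds on $[i,\infty]$\\
$\Hi\beta$ & $\beta$ holds on $[0,j]$\\
$\F\beta$ & $\beta$ holds at some $k\ge j$ if $j<\infty$, and infinitely often if $j=\infty$\\
$\On\beta$ & $\beta$ holds at some $k\le i$\\
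$\alpha\R\beta$ & $\beta$ holds on $[i,\infty]$, or $\alpha$ holds at some finite $k\ge j$ and $\beta$ on $[i,k]$\\
$\alpha\T\beta$ & $\beta$ holds on $[0,j]$, or $\alpha$ holds at some $k\le i$ and $\beta$ on $[k,j]$
\end{tabular}
\end{center}
\end{lemma}

\begin{theorem}\label{thm:np}
Every problem covered by one of B1--B5 is in NP. For B2--B5, every positive
instance has a witness with polynomially many types.
\end{theorem}

\begin{proof}
\emph{B1.} The value at $0$ depends only on positions $0,\dots,n$. Guess these
states and evaluate.

\emph{B2.} Each temporal subformula changes at most once. The type is
determined by these subformulae and the state, so there are polynomially many
types. Here and below, Lemma~\ref{lem:tableau} then gives membership in NP.

\emph{B3.} Take a satisfying path, and assign position $0$ to $\varphi$. Work
down the formula. A connective passes its position to those arguments that are
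true there. A temporal operator passes to its argument at most one position, as
given by Lemma~\ref{lem:rules}. Let $\sigma$ make each variable true only at
its assigned position, if any. By monotonicity this is a witness, and
Lemma~\ref{lem:types} applies with $c=1$ and $k\le2n$.

\emph{B4.} We have the equivalences
\begin{gather*}
\F(\alpha\vee\beta)\equiv\F\alpha\vee\F\beta,\quad
\F\F\beta\equiv\F\beta,\quad \F\X\beta\equiv\X\F\beta,\quad
\F\Hi\beta\equiv\Hi\beta,\\
\F\psi\equiv\psi\vee\F\beta\qquad
\text{for }\psi\in\{\Y\beta,\ \Z\beta,\ \On\beta,\ \alpha\Si\beta\}.
\end{gather*}
By induction on $\psi$, both $\psi$ and $\F\psi$ are equivalent to formulae in
which $\F$ is applied only to variables, with no increase in the nesting depth
of $\X$. So the value of $\varphi$ at $0$ depends only on the values of $x$ and
$\F x$, for variables $x$, at positions $0,\dots,n$. On a satisfying path, let
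$\sigma$ keep all occurrences of $x$ up to position $n$, and one later
occurrence if there is one. This preserves those values.
Lemma~\ref{lem:types} applies with $c=1$ and $k=O(n)$.

\emph{B5.} Take an $(s,c)$-periodic witness with the induced valuation. Here
$s$ and $c$ may be exponential. For an interval $J$, let $J^*$ be the smallest
$(s,c)$-periodic set containing $J$. Its intersection with $[0,s+c]$ is a union
of at most four intervals. Call a valuation \emph{thin} if it assigns to each
variable a set $J^*$, where $J$ is a possibly empty interval on which that
variable holds on the path. By periodicity, the variable then holds on all of
$J^*$.

\begin{claim}
Suppose that a subformula $\psi$ holds on a nonempty interval $I=[i,j]$ of the
path.
\begin{enumerate}
\item[(a)] Some thin valuation makes $\psi$ true on $I$.
\item[(b)] If $s\le i$ and $j<\infty$, some thin valuation makes $\psi$ true on
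$I+mc$ for all sufficiently large $m$.
\end{enumerate}
\end{claim}

We prove both parts together by induction on $\psi$. For a variable take $I^*$.
The arguments of an operator have no variables in common, so thin valuations
for them can be combined.

For (a), Lemma~\ref{lem:rules} gives at most one interval for each argument,
and we apply (a) to it. The only exception is $\F\beta$ with $j=\infty$. In
that case $\beta$ holds at some $k\ge s$, and we apply (b) to $[k,k]$.

For (b), replace $I$ by $I+c$, so that $i\ge s+c$, and apply
Lemma~\ref{lem:rules}. There are three possibilities.
\begin{itemize}
\item The rule is that for $\wedge,\X,\Y,\Z$ or $\F$, the second alternative
for $\R$, or the second alternative for $\T$ with $k\ge s$. The resulting
intervals are finite and lie in $[s,\infty]$. Apply (b) to them. Shifting all
of them by $mc$ makes $\psi$ true on $I+mc$.
\item The rule is that for $\G$ or $\On$, or the first alternative for $\R$.
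Applying (a) to $\beta$ makes $\psi$ true on $[i,\infty]$.
\item The rule is that for $\Hi$, or one of the remaining cases for $\T$. Then
$\beta$ holds on some $[k,j]$ with $k\le s$. This interval contains a whole
period, so $\beta$ holds on $[k,\infty]$. Apply (a) to $\beta$ on $[k,\infty]$,
and to $\alpha$ at $k$ if the rule requires it. This makes $\psi$ true on
$[k,\infty]$.
\end{itemize}
The claim follows. Part (a), for $\varphi$ and $[0,0]$, gives a witness whose
valuation has $O(n)$ changes below $s+c$. By Lemma~\ref{lem:types} it has
$O(n^3)$ types.
\end{proof}

\section{The good fragments: logarithmic space}\label{sec:good}

This section extends the tractability results of \cite[Section~4]{bms} to the
additional operators. We keep the conventions of Section~\ref{sec:upper}.

\begin{lemma}\label{lem:easy}
If $\Omega$ contains only past operators, then $\MC(\Omega,B)$ is in L.
Otherwise it is NL-hard.
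\end{lemma}

\begin{proof}
At position $0$, the formula $\Y\beta$ is false, $\Z\beta$ is true, and
$\On\beta$, $\Hi\beta$, $\alpha\Si\beta$, $\alpha\T\beta$ all agree with
$\beta$. What remains is to evaluate a Boolean formula, which is possible in
logarithmic space~\cite{lyn}. Each of $\X,\F,\G$ is NL-hard without connectives
\cite[Lemma~4.1]{bms}, and $\U$ and $\R$ express $\F$ and $\G$, respectively.
\end{proof}

For the upper bounds, recall that nonemptiness of B\"uchi automata is in
NL~\cite{vw}. So we can test in NL whether some path of $K$ is accepted by a
B\"uchi automaton with polynomially many states whose transitions can be
checked in logarithmic space.

\begin{theorem}\label{thm:nl}
Every problem covered by one of A1--A3 or A5--A7 is in NL.
\end{theorem}

\begin{proof}
\emph{A1 and A2.} For A1, first push all negations down to the variable, using
duals, and absorb them into the labelling. The instance now belongs to B5 or
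B3. If it is positive, it has an $(s,c)$-periodic witness with $s,c$
polynomially bounded, by Theorem~\ref{thm:np} and Lemma~\ref{lem:tableau}.

The algorithm walks down the formula and stores one requirement: the current
subformula holds on a given interval, or holds infinitely often. It begins with
$[0,0]$ and uses Lemma~\ref{lem:rules}, guessing $k$ where necessary. For A2
all intervals are singletons, and at $\vee$ it guesses an argument. The
requirement ``infinitely often'' passes unchanged through $\X,\Y,\Z,\F$. At
$\G$, $\On$ and $\Hi$ it becomes $[k,\infty]$, $[k,k]$ and $[0,\infty]$,
respectively, with $k$ guessed. An empty interval leads to acceptance, and a
$\Y$ required at $0$ to rejection. On reaching a variable, the algorithm tests
whether some path meets the requirement.

Every step is sound. On the periodic witness, each $k$ can be chosen at most
$c$ above the maximum of $s$ and the current finite endpoints. So polynomially
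bounded numbers suffice.

\emph{A3.} Use the same walk with the requirements ``at $0$'' and
``somewhere''. At $\vee$, guess an argument. At $\Z$, accept. The operator $\F$
passes ``somewhere'' to its argument, and $\Hi$ passes ``at $0$''. The formulae
$\On\beta$ and $\alpha\Si\beta$ pass their requirement unchanged to $\beta$.
The operator $\Y$ rejects ``at $0$'' and passes on ``somewhere''. Each step is
an equivalence, and the final test is a reachability question.

\emph{A5 and A6.} Here the rules of Lemma~\ref{lem:rules} involve no choice.
This is clear for A5. For A6, every nonempty interval that arises is $[0,0]$ or
$[0,\infty]$. So $\On$ must take $k=0$, and the rule for $\alpha\T\beta$
reduces to its first alternative. The interval of any node can thus be
recomputed in logarithmic space by walking down from the root. Its finite
endpoints are at most $n$. Reject if some $\Y$ is required at $0$. Otherwise
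use an automaton that counts positions up to $n+1$ and checks each variable on
its interval.

\emph{A7.} Each node is evaluated at a single position, computed by walking
down from the root. A node $\Y\beta$ or $\Z\beta$ evaluated at $0$ is replaced
by its constant value. The formula becomes a sum modulo two of constants and of
variables at specified positions up to $n$. Guess these states in order and
maintain the sum.
\end{proof}

The last row generalises the result of \cite{bms} for $(\F,\G;\vee)$. In the
presence of past operators, we must ascend the formula as well as descend it.

\begin{theorem}\label{thm:a4}
Every problem covered by A4 is in NL.
\end{theorem}

\begin{proof}
Fix a path, and call a formula \emph{full} if it holds at every position. Each
of $\vee,\F,\G,\On,\Hi$ gives a full formula when one of its arguments is full.
Hence $\varphi$ holds at $0$ iff some subformula of $\On\varphi$ is full.

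The \emph{disjuncts} of $\chi$ are its maximal subformulae whose main operator
is not $\vee$. A disjunct is a variable, or is \emph{falling} (it begins with
$\F$ or $\Hi$), or is \emph{rising} (it begins with $\G$ or $\On$). Falling
formulae hold on initial segments and rising ones on final segments. Say that
$\chi$ is \emph{plain} at $t$ if one of its disjuncts is a variable true at
$t$. Define two relations inductively. $\Left(\chi,t)$ holds if
\begin{itemize}
\item[(L1)] $t=0$; or
\item[(L2)] $\chi=\F\chi'$ and $\chi'$ is plain at some position $\ge t-1$; or
\item[(L3)] $\Left(\chi,t-1)$ holds and $\chi$ is plain at $t-1$; or
\item[(L4)] $\chi$ has main operator $\vee$, $\F$ or $\Hi$, and
$\Left(\chi',t)$ holds for an argument $\chi'$.
\end{itemize}
$\Right(\chi,t)$ holds if
\begin{itemize}
\item[(R1)] $\chi$ is plain at all positions $\ge t$; or
\item[(R2)] $\chi=\On\chi'$ and $\chi'$ is plain at some position $\le t$; or
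\item[(R3)] $\Right(\chi,t+1)$ holds and $\chi$ is plain at $t$; or
\item[(R4)] $\chi$ has main operator $\vee$, $\G$ or $\On$, and
$\Right(\chi',t)$ holds for an argument $\chi'$.
\end{itemize}
Clearly $\Left(\chi,t)$ implies that $\chi$ holds on $[0,t-1]$, and
$\Right(\chi,t)$ implies that $\chi$ holds on $[t,\infty]$.

\begin{claim}
Both converses hold if no subformula of $\chi$, including $\chi$, is full.
\end{claim}

We use induction on $\chi$, and for $\Left$ a second induction on $t$. Let
$\chi$ hold on $[0,t-1]$, with $t>0$, and take a disjunct $\delta$ true at
$t-1$. If $\delta$ is a variable, use (L3). It is not rising, since $\chi$
would then be full. By (L4) it suffices to derive $\Left(\delta,t)$. If
$\delta=\Hi\chi'$, use induction and (L4). If $\delta=\F\chi'$, some disjunct
of $\chi'$ holds at a position $\ge t-1$. If it is a variable, use (L2). If it
is falling, $\chi'$ holds on $[0,t-1]$, so use induction and (L4). It is not
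rising, since $\delta$ would then be full.

Now let $\chi$ hold on $[t,\infty]$. By (R1) and (R3), we may assume that a
temporal disjunct $\delta$ holds at $t$. It is not falling, since $\chi$ would
then be full. By (R4) it suffices to derive $\Right(\delta,t)$. If
$\delta=\G\chi'$, use induction and (R4). If $\delta=\On\chi'$, some disjunct
of $\chi'$ holds at a position $\le t$. If it is a variable, use (R2). If it is
rising, use induction and (R4). It is not falling, since $\delta$ would then be
full. This proves the claim.

It follows that $\varphi$ holds at $0$ iff some subformula $\psi$ of
$\On\varphi$ satisfies one of these conditions:
\begin{enumerate}
\item[(i)] $\Left(\psi,t)$ and $\Right(\psi,t)$ hold for some $t$;
\item[(ii)] $\psi=\On\chi$ and $\Left(\chi,1)$ holds;
\item[(iii)] $\psi=\F\chi$, and $\chi$ is plain infinitely often or
$\Right(\chi,t)$ holds for some $t$.
\end{enumerate}
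Indeed, each condition makes $\psi$ full. Conversely, take a minimal full
subformula $\psi$. It cannot be $\G\chi$ or $\Hi\chi$, since $\chi$ would be
full. A variable satisfies (i), and $\On\chi$ satisfies (ii) by the claim. If
$\psi=\F\chi$, some disjunct of $\chi$ holds infinitely often. It is not
falling, by minimality, so (iii) holds. If $\psi$ is a disjunction, let $t$ be
the first position at which none of its falling disjuncts holds. This position
exists by minimality. We get $\Left(\psi,t)$ from (L1), or from the claim and
(L4). From $t$ on, $\psi$ is plain either forever or until a rising disjunct
holds. So (R1), or the claim with (R4) and (R3), gives $\Right(\psi,t)$.

Finally, a B\"uchi automaton can guess and verify these conditions. Read a
derivation of $\Left$ from its axiom to its conclusion, and a derivation of
$\Right$ in the opposite direction. The positions then never decrease, and the
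automaton stores only $\psi$ and the current subformula. Each of (L2) and (R2)
is used at most once. For each of them, the automaton guesses $\chi'$ at the
start and uses a constant number of flags to check that $\chi'$ is plain at a
suitable position. This needs polynomially many states.
\end{proof}

\section{No ugly fragments: the classification}\label{sec:class}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bounds and NL-hardness are given by Lemmas~\ref{lem:tableau}
and~\ref{lem:easy} and Theorems~\ref{thm:np}, \ref{thm:nl} and~\ref{thm:a4}.
For the remaining lower bounds, we show that $(\Omega,B)$ expresses a hard
fragment from Section~\ref{sec:lower}. Recall that $\R$ expresses $\G$, and
that with negation every operator expresses its dual. Since $(\U;\emptyset)$ is
PSPACE-hard, assume that $\mathsf U\notin\Omega$.

\medskip\noindent
\emph{PSPACE-hardness.} Suppose that no row covers $(\Omega,B)$. By B1,
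$\Omega$ contains $\F$, $\G$ or $\R$.

Let $\neg\in C$. With $\R$ we obtain $\U$. Otherwise $\G$ is expressible, and
with $\Si$ or $\T$ we obtain $(\G,\Si;\emptyset)$. If all operators in $\Omega$
are unary, then $C\in\{\cL,\cBF\}$ by A1, and $\Omega$ contains $\X$, $\Y$ or
$\Z$ by B2. Theorem~\ref{thm:shift} applies.

Let $C\in\{\cI,\cE\}$. By B5, $\Omega$ contains $\Si$. With $\G$ or $\R$ we
obtain $(\G,\Si;\emptyset)$. Otherwise $\F\in\Omega$. For $C=\cE$ we obtain
$(\F,\Si;\wedge)$. For $C=\cI$, row B4 forces $\mathsf T\in\Omega$, which gives
$(\F,\Si,\T;\emptyset)$.

Let $C\in\{\cV,\cM\}$. If $\Omega$ contains $\R$ or $\T$, we obtain
$(\R;\vee)$, $(\G,\T;\vee)$ or $(\F,\T;\vee)$. Suppose that it contains
neither. If $\G\in\Omega$, then by B2 it also contains $\Si$, $\X$, $\Y$ or
$\Z$, and Theorem~\ref{thm:until} or~\ref{thm:shift} applies. Otherwise
$\F\in\Omega$, and $C=\cM$ by B4. With $\Si$ we obtain $(\F,\Si;\wedge)$.
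Without $\Si$, row B3 forces $\Hi\in\Omega$, and B2 forces one of $\X,\Y,\Z$.
Theorem~\ref{thm:shift} applies.

\medskip\noindent
\emph{NP-hardness.} Suppose that $\Omega$ contains a future operator and that
none of A1--A7 covers $(\Omega,B)$. Since $(\R;\emptyset)$ is NP-hard, assume
that $\mathsf R\notin\Omega$. Then $\Omega$ contains $\X$, $\F$ or $\G$.

First let $\Omega$ contain $\Si$ or $\T$. The pairs $\{\X,\Si\}$, $\{\X,\T\}$,
$\{\G,\Si\}$ and $\{\F,\T\}$ are NP-hard without connectives. If $\Omega$
contains none of these pairs, there are two cases.
\begin{itemize}
\item $\Omega$ contains $\F,\Si$ and lies within the operators of A3. Then
$C\not\subseteq\cV$, so $C$ contains $\wedge$ or $\neg$. We obtain
$(\F,\Si;\wedge)$ or $(\G,\Si;\emptyset)$.
\item $\Omega$ contains $\G,\T$ and lies within the operators of A6. Then
$C\not\subseteq\cE$, so $C$ contains $\vee$ or $\neg$. We obtain
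$(\G,\T;\vee)$ or $(\G,\Si;\emptyset)$.
\end{itemize}

Now let all operators in $\Omega$ be unary. By A1, $C\not\subseteq\cN$.
\begin{itemize}
\item If $\cM\subseteq C$, each of $\X,\F,\G$ is NP-hard by
Theorem~\ref{thm:nphard}.
\item If $C=\cL$, then by A7, $\Omega$ contains $\F$ or $\G$, or else $\X$
together with $\On$ or $\Hi$. Theorem~\ref{thm:xor} applies.
\item If $C=\cE$ and $\F\in\Omega$, we obtain $(\F;\wedge)$. If
$\F\notin\Omega$, then A5 forces $\On$ and A6 forces $\X$, which gives
$(\X,\On;\wedge)$.
\item If $C=\cV$, then A4 forces one of $\X,\Y,\Z$. If $\G\in\Omega$,
Theorem~\ref{thm:shift} applies. Otherwise A2 forces $\Hi$ and A3 forces $\X$,
which gives $(\X,\Hi;\vee)$.\qedhere
\end{itemize}
\end{proof}

Let $\Omega^d$ and $B^d$ consist of the duals of the members of $\Omega$ and
$B$. Dualising exchanges the clones $\cE$ and $\cV$ and fixes the other five.

\begin{corollary}\label{cor:univ}
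The problem whether \emph{every} path satisfies a formula over $\Omega$ and $B$
is in L, NL-complete, coNP-complete or PSPACE-complete according as
$(\Omega^d,B^d)$ falls under case 1, 2, 3 or 4 of Theorem~\ref{thm:main}.
\end{corollary}

\begin{proof}
Dualise every operator and connective, and complement the labelling. The new
formula holds on a path iff the old one fails. So the problem is equivalent to
the complement of $\MC(\Omega^d,B^d)$. The classes L, NL and PSPACE are closed
under complement.
\end{proof}

\section{Conclusion, and open problems}\label{sec:concl}

Every fragment now has a known complexity, and none lies strictly between the
four levels of Theorem~\ref{thm:main}. All six ugly fragments of \cite{bms} are
bad: three are NP-complete and three are PSPACE-complete. The choice of path
quantifier can matter greatly. With $\U$ alone, the existential problem is
PSPACE-complete, while the universal one is coNP-complete.

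Two related questions are not addressed here. The first is satisfiability with
exclusive or, left open in \cite{bss}. Our reductions rely on the Kripke
structure to keep events apart, so they do not transfer directly. The second is
how the classification changes when the number of variables is bounded.
Theorem~\ref{thm:shift} uses at most four variables, but
Theorems~\ref{thm:xor} and~\ref{thm:until} use unboundedly many.

\begin{thebibliography}{BMM{\small+}11}

\bibitem[BMM{\small+}11]{bmm}
O.~Beyersdorff, A.~Meier, M.~Mundhenk, T.~Schneider, M.~Thomas, and H.~Vollmer.
Model checking CTL is almost always inherently sequential.
\emph{Logical Methods in Computer Science}, 7(2), 2011. arXiv:1103.4990.

\bibitem[BMS{\small+}11]{bms}
M.~Bauland, M.~Mundhenk, T.~Schneider, H.~Schnoor, I.~Schnoor, and H.~Vollmer.
The tractability of model checking for LTL: The good, the bad, and the ugly
fragments. \emph{ACM Transactions on Computational Logic}, 12(2):13:1--13:28,
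2011. arXiv:0805.0498.

\bibitem[BSS{\small+}09]{bss}
M.~Bauland, T.~Schneider, H.~Schnoor, I.~Schnoor, and H.~Vollmer.
The complexity of generalized satisfiability for linear temporal logic.
\emph{Logical Methods in Computer Science}, 5(1), 2009. arXiv:0812.4848.

\bibitem[EVW02]{evw}
K.~Etessami, M.~Y. Vardi, and T.~Wilke.
First-order logic with two variables and unary temporal logic.
\emph{Information and Computation}, 179(2):279--295, 2002.

\bibitem[KS05]{ks}
A.~Ku\v{c}era and J.~Strej\v{c}ek.
The stuttering principle revisited.
\emph{Acta Informatica}, 41:415--434, 2005.

\bibitem[Lew79]{lew}
H.~Lewis. Satisfiability problems for propositional calculi.
\emph{Mathematical Systems Theory}, 13:45--53, 1979.

\bibitem[LMS02]{lms}
F.~Laroussinie, N.~Markey, and Ph.~Schnoebelen.
Temporal logic with forgettable past. In \emph{LICS}, pages 383--392, 2002.

\bibitem[LPZ85]{lpz}
O.~Lichtenstein, A.~Pnueli, and L.~Zuck. The glory of the past.
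In \emph{Logics of Programs}, LNCS 193, pages 196--218, 1985.

\bibitem[Lyn77]{lyn}
N.~A. Lynch. Log space recognition and translation of parenthesis languages.
\emph{Journal of the ACM}, 24(4):583--590, 1977.

\bibitem[Mar04]{mar}
N.~Markey. Past is for free: on the complexity of verifying linear temporal
properties with past. \emph{Acta Informatica}, 40(6--7):431--458, 2004.

\bibitem[Pnu77]{pnu}
A.~Pnueli. The temporal logic of programs. In \emph{FOCS}, pages 46--57, 1977.

\bibitem[Pos41]{post}
E.~Post. \emph{The Two-Valued Iterative Systems of Mathematical Logic}.
Annals of Mathematics Studies 5, 1941.

\bibitem[SC85]{sc}
A.~P. Sistla and E.~M. Clarke.
The complexity of propositional linear temporal logics.
\emph{Journal of the ACM}, 32(3):733--749, 1985.

\bibitem[VW94]{vw}
M.~Y. Vardi and P.~Wolper. Reasoning about infinite computations.
\emph{Information and Computation}, 115(1):1--37, 1994.

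\end{thebibliography}
\end{document}
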